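\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\DeclareMathOperator{\slfrak}{\mathfrak{sl}}
\DeclareMathOperator{\glfrak}{\mathfrak{gl}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\baselineskip=13pt

\title[Isolated eigenvalues and random generation]{Isolated eigenvalues and random generation of $\slfrak_n$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, uniform in the characteristic $p$, of the theorem of Jezernik and Zozaya that almost all pairs generate the Lie algebra $\slfrak_n(\F_q)$ when $(n,p)\neq(3,3),(4,2)$. The proof bounds the probability of failure by $O(n^4\min\{q^{-1},2^{-\sqrt n/12}\})$.
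\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generating pairs}

Two elements are enough to generate any finite simple group \cite{Ste,AG}, and the same is true of complex simple Lie algebras \cite{Kur}. For Lie algebras over a finite field $\F_q$ of characteristic $p$, the corresponding results are recent. Cantor, Jezernik and Zozaya \cite{CJZ} showed that $\slfrak_n(\F_q)$ has a generating pair if and only if $(n,p)\neq(3,3),(4,2)$. Choudhary, Kishnani and Singh \cite{CKS} then treated the other split Chevalley types in odd characteristic.

\subsection{Random generating pairs}

In a large finite simple group, \emph{almost every pair generates} \cite{Dix,KL,LS}. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} proved this for classical Lie algebras of bounded rank, and Jezernik and Zozaya \cite{JZ} proved it for $\slfrak_n(\F_q)$ in all ranks. The proof in \cite{JZ} builds a block $\slfrak_m$ inside the generated algebra and enlarges it by module theory. It uses Reiner's count of matrices with a given characteristic polynomial, analytic estimates for smooth polynomials, enumerations of polynomials with prescribed trace, and the structure theory of simple algebras. Characteristic $2$ is handled separately.

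\subsection{Main result}

We prove the theorem of \cite{JZ} without these ingredients, in the following quantitative form. Throughout, $n\geq2$ and all implied constants are absolute.

\begin{theorem}\label{thm:main}
Let $(n,p)\neq(3,3),(4,2)$. The probability that two independent uniformly random elements of $\slfrak_n(\F_q)$ fail to generate it is
\[
O\bigl(n^4\min\{q^{-1},\,2^{-\sqrt n/12}\}\bigr).
\]
In particular, it tends to $0$ as $|\slfrak_n(\F_q)|\to\infty$.
\end{theorem}

The rate stated in \cite{JZ} is $O_\gamma(n^{-\gamma})$ for every $\gamma>0$, so this is also an improvement. Beyond basic algebra, we use only the Schwartz--Zippel lemma \cite{Sch}: \emph{a nonzero polynomial of total degree at most $D$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $D/|\F|$.}

\subsection{Method of proof}

Let $L$ be the Lie algebra generated by $A$ and $B$ over $\overline\F_q$. The simplification comes from three observations.

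The first is that \emph{one row and one column are enough}. Call an eigenvalue of $A$ isolated if it is not of the form $\mu+\mu'-\mu''$ in the remaining eigenvalues. The projection onto the off-diagonal part of its row and column is then a polynomial in $\ad_A$, whatever the characteristic and whether or not $A$ is semisimple. Once $L$ contains two opposite elementary matrices in this row and column, the part of the column lying in $L$ gives an invariant subspace. Irreducibility over $\F_q$ then puts the entire row and column in $L$, and these generate $\slfrak_n$.

The second is that \emph{the characteristic polynomial of a random matrix has an exactly uniform factor}, usually of degree above $n/2$. It is found by iterating $A$ on a fixed vector. Two short counts show that this factor is likely to have an isolated root of large degree.

The third is that \emph{the trace can be ignored}. We work in $\glfrak_n(\F_q)$ and condition on trace zero at the end, which costs a factor of $q^2$. Whenever this loss is too large, the Schwartz--Zippel lemma already gives the theorem.

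Several ideas are taken from earlier work. Separating entries with $\ad_A$ goes back to \cite{Kur}. From \cite{JZ} we keep the plan of using an irreducible factor of large degree, the cyclic gap argument in Lemma~\ref{lem:relations}, the Frobenius description of the entries of $B$ in Lemma~\ref{lem:entries}, and the union bound in Lemma~\ref{lem:irreducible}. The determinant in Lemma~\ref{lem:triangle} is their device for characteristic $2$, which we use in every characteristic. Proposition~\ref{prop:large-field} follows the bounded rank arguments of \cite{CJZ,BJM}. Iterating a matrix on a vector is the classical Krylov method, and random characteristic polynomials were compared with random polynomials in \cite{HS}. All the statements we need are proved below.

\subsection{Reader's guide}

Section~\ref{sec:criterion} gives a deterministic criterion for generation. Section~\ref{sec:eigenvalues} finds an isolated eigenvalue of a random matrix, and Section~\ref{sec:pairs} checks the other hypotheses of the criterion. Section~\ref{sec:traceless} passes to traceless matrices and proves Theorem~\ref{thm:main}.

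\section{Extracting a row and a column}\label{sec:criterion}

In this section $K=\overline\F_q$, the matrices $A,B$ lie in $\glfrak_n(K)$, and $L$ is the Lie algebra they generate over $K$. We give conditions under which $L$ contains $\slfrak_n(K)$.

\subsection{Isolated eigenvalues}

List the eigenvalues of $A$ with algebraic multiplicity as $\lambda_0,\dots,\lambda_{n-1}$. We say that $\lambda_i$ is \emph{isolated} if
\[
\lambda_i\neq\lambda_j+\lambda_k-\lambda_l\qquad\text{for all } j,k,l\neq i,
\]
where $j,k,l$ need not be distinct. The same term will be used for the roots of any polynomial. Taking $k=l$ shows that an isolated eigenvalue is simple.

For each simple eigenvalue $\lambda_i$, choose a column eigenvector $e_i$ and a row eigenvector $e_i^*$ with $e_i^*e_i=1$. Then $e_i^*e_j=0$ for $i\neq j$, so the matrices $E_{ij}=e_ie_j^*$ multiply like elementary matrices. Put
\[
b_{ij}=e_i^*Be_j,\qquad \pi_i(X)=E_{ii}X(I-E_{ii})+(I-E_{ii})XE_{ii}.
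\]
The decomposition $K^n=Ke_i\oplus\ker e_i^*$ is $A$-invariant, and $\pi_i$ projects onto the two off-diagonal blocks with respect to it.

\begin{lemma}\label{lem:projection}
If $\lambda_i$ is isolated, then $\pi_i(L)\subseteq L$.
\end{lemma}

\begin{proof}
As $A$ is block diagonal, $\ad_A$ preserves both the image and the kernel of $\pi_i$. Its eigenvalues on the image are $\pm(\lambda_i-\lambda_j)$ with $j\neq i$. On the kernel they are $\lambda_k-\lambda_l$ with $k,l\neq i$, a list that includes $0$. The two lists are disjoint because $\lambda_i$ is isolated. By the Chinese remainder theorem, some polynomial in $\ad_A$ is the identity on the image and zero on the kernel. It equals $\pi_i$, and it preserves $L$.
\end{proof}

\subsection{Producing elementary matrices}

For three distinct simple eigenvalues $\lambda_i,\lambda_j,\lambda_k$, set
\[
\Delta_{ijk}=b_{ij}b_{jk}b_{ki}+b_{ik}b_{kj}b_{ji}.
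\]

\begin{lemma}\label{lem:triangle}
If $\lambda_i,\lambda_j,\lambda_k$ are isolated and $\Delta_{ijk}\neq0$, then $E_{ij},E_{ji}\in L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:projection}, $L$ contains
\[
S_{ij}=\pi_i\pi_j(B)=b_{ij}E_{ij}+b_{ji}E_{ji},
\]
and likewise $S_{ik}$ and $S_{kj}$. It therefore contains
\[
[S_{ik},S_{kj}]=b_{ik}b_{kj}E_{ij}-b_{jk}b_{ki}E_{ji}.
\]
These two combinations of $E_{ij}$ and $E_{ji}$ have determinant $-\Delta_{ijk}\neq0$.
\end{proof}

\subsection{Filling the column}

The next lemma is what lets us use irreducibility.

\begin{lemma}\label{lem:column}
Let $\lambda_0$ be isolated, let $\lambda_1$ be simple, and suppose $E_{01},E_{10}\in L$. Put
\[
U=\{u\in\ker e_0^*\mid ue_0^*\in L\}.
\]
Then $Ke_0\oplus U$ is invariant under $L$.
\end{lemma}

\begin{proof}
Let $X\in L$ and $u\in U$. By Lemma~\ref{lem:projection}, $L$ contains
\[
\pi_0\bigl([X,ue_0^*]\bigr)=\bigl((I-E_{00})Xu-(e_0^*Xe_0)\,u\bigr)e_0^*.
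\]
Hence $(I-E_{00})Xu\in U$, and so $LU\subseteq Ke_0\oplus U$. We have $e_1\in U$ since $E_{10}\in L$. Therefore
\[
Xe_0=XE_{01}e_1=[X,E_{01}]e_1+E_{01}Xe_1\in LU+Ke_0\subseteq Ke_0\oplus U.\qedhere
\]
\end{proof}

\subsection{The generation criterion}\label{sec:orbit}

Assume now that $A,B\in\glfrak_n(\F_q)$, and write $\langle A,B\rangle$ for the Lie algebra they generate over $\F_q$. Its $K$-span is $L$, so $\langle A,B\rangle=L\cap\glfrak_n(\F_q)$. Call the pair \emph{irreducible} if $A$ and $B$ have no common proper nonzero invariant subspace in $\F_q^n$.

Let $\Fr$ raise all entries of a vector or matrix to the $q$th power. Given an isolated eigenvalue $\lambda_0$ of degree $d$ over $\F_q$, we choose $e_0,e_0^*$ over $\F_{q^d}$ and adopt the labelling
\[
\lambda_i=\lambda_0^{q^i},\qquad e_i=\Fr^i(e_0),\qquad e_i^*=\Fr^i(e_0^*)\qquad(i\in\Z/d\Z).
\]
All these conjugates are isolated, since the $q$th power map is an automorphism of $K$ that permutes the list of eigenvalues.

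\begin{proposition}\label{prop:criterion}
Let $A,B\in\glfrak_n(\F_q)$ be an irreducible pair. If $A$ has an isolated eigenvalue $\lambda_0$ of degree $d\geq4$ and $\Delta_{013}\neq0$, then $\langle A,B\rangle\supseteq\slfrak_n(\F_q)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:triangle} gives $E_{01},E_{10}\in L$. Let $W\leq K^n$ be the smallest subspace that contains $e_0$ and is invariant under $A$ and $B$, or equivalently under $L$. Then $\Fr(W)$ is the smallest such subspace containing $\Fr(e_0)=e_1$. Since $e_1=E_{10}e_0\in W$, we get $\Fr(W)\subseteq W$, with equality by dimension. The reduced echelon basis of $W$ is thus fixed by $\Fr$, so it lies in $\F_q^n$. Irreducibility gives $W=K^n$.

By Lemma~\ref{lem:column}, $Ke_0\oplus U$ contains $W$, and hence $U=\ker e_0^*$. In a basis consisting of $e_0$ and a basis of $\ker e_0^*$, this says that $L$ contains all off-diagonal elementary matrices in the first column. Transposing $A$ and $B$ preserves the hypotheses and exchanges the roles of $e_i$ and $e_i^*$, so the same is true of the first row. These matrices and their brackets span $\slfrak_n(K)$.
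\end{proof}

\section{Eigenvalues of random matrices}\label{sec:eigenvalues}

We show that a random element of $\glfrak_n(\F_q)$ is likely to have an isolated eigenvalue of degree greater than $\sqrt n$. All polynomials that we count are monic with coefficients in $\F_q$.

\subsection{From matrices to polynomials}

Fix a nonzero vector $v\in\F_q^n$. For $A\in\glfrak_n(\F_q)$, let $m$ be the dimension of the subspace $\F_q[A]v$. Let $g$ and $h$ be the characteristic polynomials of $A$ on this subspace and on the quotient by it. The characteristic polynomial of $A$ is then $gh$.

\begin{lemma}\label{lem:krylov}
Let $A\in\glfrak_n(\F_q)$ be uniformly random. Then $\P(m\leq n/2)\leq2q^{-n/2}$. Conditionally on $m$ and $h$, the polynomial $g$ is uniform among those of degree $m$.
\end{lemma}

\begin{proof}
Condition on any linearly independent values of $v,Av,\dots,A^{k-1}v$, and extend them to a basis. In this basis the first $k-1$ columns of $A$ are prescribed, while the others are independent and uniform. We have $m=k$ exactly when the last $n-k$ entries of the $k$th column vanish. Thus $\P(m=k)\leq q^{k-n}$, and summing over $k\leq n/2$ gives the first claim.

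When $m=k$, the matrix $A$ is block upper triangular. Its upper left block is the companion matrix of $g$, whose last column is uniform and independent of the lower right block. This gives the second claim.
\end{proof}

\subsection{Finding a root of large degree}

A polynomial with only small irreducible factors has either a large square factor or very many divisors. Both are unlikely.

\begin{lemma}\label{lem:smooth}
Let $g$ be a uniformly random polynomial of degree $m$, and let $M>0$. The probability that all irreducible factors of $g$ have degree at most $M$ is at most
\[
2q^{-m/4}+(m+1)2^{-m/(2M)}.
\]
\end{lemma}

\begin{proof}
Write $g=a^2b$ with $b$ squarefree. At most $q^kq^{m-2k}$ polynomials $g$ have $\deg a=k$, so $\P(\deg a\geq m/4)\leq2q^{-m/4}$.

Otherwise $\deg b>m/2$. If all irreducible factors have degree at most $M$, then $b$ has more than $m/(2M)$ of them, and $g$ has more than $2^{m/(2M)}$ divisors. There are $(m+1)q^m$ ordered pairs of polynomials whose degrees sum to $m$, so the expected number of divisors of $g$ is $m+1$. Markov's inequality finishes the proof.
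\end{proof}

\subsection{Excluding additive relations}

\begin{lemma}\label{lem:relations}
Fix a polynomial $h$ of degree $n-m$, let $g$ be a uniformly random polynomial of degree $m$, and let $1\leq d\leq m$. The probability that $g$ has a root of degree $d$ that is not isolated among the roots of $gh$ is at most $n^3q^{-d/4}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be such a root, and write $g=fg_1$ with $f$ the minimal polynomial of $\lambda$. The pair $(g_1,\lambda)$ determines $g$, and there are $q^{m-d}$ choices of $g_1$. It suffices to show that each allows at most $n^3q^{3d/4}$ values of $\lambda$.

Fix $g_1$. The other $n-1$ roots of $gh$ are the conjugates $\lambda^{q^i}$ with $0<i<d$ and the roots of the fixed polynomial $g_1h$. Choosing $\mu,\mu',\mu''$ from this list in one of fewer than $n^3$ ways turns the relation $\lambda=\mu+\mu'-\mu''$ into an equation
\[
\sum_{i\in J}c_i\lambda^{q^i}=c,\qquad 0\in J\subseteq\Z/d\Z,\quad |J|\leq4,\quad c_0=1,
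\]
where $J$, the coefficients $c_i\in\F_p$, and $c\in\overline\F_q$ do not depend on $\lambda$. Since $\lambda^{q^d}=\lambda$, raising the equation to the $q$th power rotates $J$ by one step. Some gap between cyclically consecutive points of $J$ has length at least $d/4$, so we can rotate $J$ into the interval $[0,3d/4]$. Then $\lambda$ is a root of a fixed nonzero polynomial of degree at most $q^{3d/4}$.
\end{proof}

The three lemmas combine as follows.

\begin{proposition}\label{prop:isolated}
A uniformly random $A\in\glfrak_n(\F_q)$ has an isolated eigenvalue of degree greater than $\sqrt n$ with probability $1-O(n^32^{-\sqrt n/4})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:krylov}, we may discard the event $m\leq n/2$ and condition on $m$ and $h$, so that $g$ is uniform. Apply Lemma~\ref{lem:smooth} with $M=\sqrt n$ to find a root of $g$ of degree greater than $\sqrt n$, and Lemma~\ref{lem:relations} to ensure that all such roots are isolated. The total probability of failure is at most
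\[
2q^{-n/2}+2q^{-n/8}+(n+1)2^{-\sqrt n/4}+\sum_{d>\sqrt n}n^3q^{-d/4}=O(n^32^{-\sqrt n/4}).\qedhere
\]
\end{proof}

\section{Random pairs of arbitrary trace}\label{sec:pairs}

Two hypotheses of Proposition~\ref{prop:criterion} remain to be checked: that $\Delta_{013}\neq0$, and that the pair is irreducible.

\subsection{Entries of the second matrix}

We use the labelling of Section~\ref{sec:orbit}.

\begin{lemma}\label{lem:entries}
Fix $A\in\glfrak_n(\F_q)$ with an isolated eigenvalue $\lambda_0$ of degree $d\geq7$. For uniformly random $B\in\glfrak_n(\F_q)$, we have $\P(\Delta_{013}=0)\leq3q^{-d}$.
\end{lemma}

\begin{proof}
Read indices modulo $d$ and put $z_j=b_{0j}\in\F_{q^d}$. Applying $\Fr^i$ gives $b_{ij}=z_{j-i}^{q^i}$. The $\F_q$-linear map $B\mapsto(z_j)_j\in(\F_{q^d})^d$ is onto: any tuple $(z_j)_j$ is the image of
\[
\sum_{i,j\in\Z/d\Z}z_{j-i}^{q^i}E_{ij},
\]
which is fixed by $\Fr$ and so lies in $\glfrak_n(\F_q)$. Hence the $z_j$ are independent and uniform in $\F_{q^d}$.

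The six entries $b_{ij}$ in $\Delta_{013}=b_{01}b_{13}b_{30}+b_{03}b_{31}b_{10}$ have $j-i=\pm1,\pm2,\pm3$, and these residues are distinct because $d\geq7$. The six entries are therefore independent and uniform as well. Apply the Schwartz--Zippel lemma to this cubic.
\end{proof}

\subsection{Invariant subspaces}

\begin{lemma}\label{lem:irreducible}
A uniformly random pair in $\glfrak_n(\F_q)$ is irreducible with probability at least $1-4nq^{1-n}$.
\end{lemma}

\begin{proof}
The number of $k$-dimensional subspaces of $\F_q^n$ is
\[
\prod_{i=1}^k\frac{q^{n-k+i}-1}{q^i-1}\leq q^{k(n-k)}\prod_{i\geq1}(1-2^{-i})^{-1}\leq4q^{k(n-k)}.
\]
Each is preserved by both matrices with probability $q^{-2k(n-k)}$. Sum over $0<k<n$, using $k(n-k)\geq n-1$.
\end{proof}

We now have all three hypotheses of the criterion.

\begin{theorem}\label{thm:gl}
For a uniformly random pair $A,B\in\glfrak_n(\F_q)$, the Lie algebra $\langle A,B\rangle$ contains $\slfrak_n(\F_q)$ with probability $1-O(n^32^{-\sqrt n/4})$.
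\end{theorem}

\begin{proof}
We may assume $n\geq49$. Use Proposition~\ref{prop:isolated} to choose an isolated eigenvalue of degree $d>\sqrt n\geq7$, with the choice and the eigenvectors depending only on $A$. By Lemmas~\ref{lem:entries} and~\ref{lem:irreducible}, the other hypotheses of Proposition~\ref{prop:criterion} fail with probability at most $3q^{-\sqrt n}+4nq^{1-n}$.
\end{proof}

\section{Random traceless pairs}\label{sec:traceless}

We finish by proving a second bound, useful when $q$ is large, and combining it with Theorem~\ref{thm:gl}.

\subsection{Large fields}

This is the only step in which the exceptional pairs $(n,p)$ play a role.

\begin{proposition}\label{prop:large-field}
Let $(n,p)\neq(3,3),(4,2)$. A uniformly random pair in $\slfrak_n(\F_q)$ fails to generate with probability at most $n^4/q$.
\end{proposition}

\begin{proof}
We first find one pair $A,B$ that generates $\slfrak_n(K)$ over $K=\overline\F_q$. For $n=2$, take the two off-diagonal elementary matrices. Let $n\geq3$, and consider a linear form $x_i-x_j-x_k+x_l$ with $j,k,l\neq i$. Its coefficient at $x_i$ is $1$, so it vanishes on the hyperplane $x_0+\dots+x_{n-1}=0$ only if it equals $x_0+\dots+x_{n-1}$. Counting variables then gives $n\leq4$, and summing coefficients gives $p\mid n$. This leaves only the excluded pairs.

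As $K$ is infinite, there is thus a traceless diagonal matrix $A$ whose eigenvalues are all isolated. There is also a matrix $B$ with zero diagonal at which none of the nonzero polynomials $\Delta_{ijk}$ vanishes. By Lemma~\ref{lem:triangle}, this pair generates $\slfrak_n(K)$.

Put $D=n^2-1$. Let $L_k$ be the span of the iterated brackets $[X_1,[X_2,\dots,X_r]]$ with $r\leq k$ and $X_i\in\{A,B\}$. Since $L_{k+1}=L_k+[A,L_k]+[B,L_k]$, these spaces increase strictly until they reach $\slfrak_n(K)$. So there are Lie monomials $w_1,\dots,w_D$ of length at most $D$ whose values at $(A,B)$ form a basis.

In coordinates given by a basis of $\slfrak_n(\F_p)$, the determinant of the vectors $w_1(X,Y),\dots,w_D(X,Y)$ is a polynomial over $\F_p$ of degree at most $D^2$ in the coordinates of $X$ and $Y$. It is nonzero at $(A,B)$, and it vanishes at every pair in $\slfrak_n(\F_q)$ that fails to generate. The Schwartz--Zippel lemma gives the bound $D^2/q\leq n^4/q$.
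\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon$ be the probability of failure. Proposition~\ref{prop:large-field} gives $\varepsilon\leq n^4/q$. A uniformly random pair in $\glfrak_n(\F_q)$ is traceless with probability $q^{-2}$, so Theorem~\ref{thm:gl} gives $\varepsilon=O(q^2n^32^{-\sqrt n/4})$. Multiplying the second bound by the square of the first eliminates $q$:
\[
\varepsilon^3=O(n^{11}2^{-\sqrt n/4}),\qquad\text{and so}\qquad\varepsilon=O(n^42^{-\sqrt n/12}).
\]
This proves the stated estimate. It shows that $\varepsilon\to0$ as $n\to\infty$, uniformly in $q$, and that $\varepsilon\to0$ as $q\to\infty$ for each fixed $n$. Hence $\varepsilon\to0$ as $|\slfrak_n(\F_q)|\to\infty$.
\end{proof}

\end{document}
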